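\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A short proof of the tail asymptotics for the maximal displacement of subcritical branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the all-time maximum of a branching random walk with step size $X$, offspring distribution $\{p_k\}$ and offspring mean $m\in(0,1)$, and suppose that $m\EE[e^{\gamma X}]=1$ for some $\gamma>0$. Hou and Zhang proved that $e^{\gamma x}\PP(M>x)$ has a positive limit if $\EE[Xe^{\gamma X}]<\infty$ and $\sum_k(k\log k)p_k<\infty$, and they gave a formula for it. We prove their theorem, under the same assumptions, by a single application of the key renewal theorem. The renewal equation can be started at any level. Starting at zero gives the formula, and starting at a suitable high level gives positivity. Their results on the maximum up to generation $n$ and on the process with killing then follow from one first moment bound.
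\end{abstract}

\section{Introduction and Main results}

\subsection{Introduction}

We study the following branching random walk. A single particle starts at the origin. In each generation, every particle makes a jump distributed as a real random variable $X$, and is then replaced, at its new position, by $k$ children with probability $p_k$. All jumps and offspring numbers are independent. Siblings are therefore born at the same site, as in \cite{HZ,LS,NZ}. For a particle $\omega$, we write $|\omega|$ for its generation, $V(\omega)$ for its birthplace and $\omega_j$ for its ancestor in generation $j$. We call $(V(\omega_0),\dots,V(\omega_{|\omega|}))$ the \emph{path} of $\omega$.

Throughout, $m:=\sum_k kp_k\in(0,1)$, so the total progeny is almost surely finite. The quantities of interest are
\[
M_n:=\max_{|\omega|\le n}V(\omega),\qquad M:=\max_{\omega}V(\omega).
\]
In the model with killing, the process starts from $y>0$, with law $\PP_{\delta_y}$, and a particle \emph{survives} if its path stays in $(0,\infty)$. The corresponding maxima over surviving particles are denoted by $M_n^{(0,\infty)}$ and $M^{(0,\infty)}$.

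Neuman and Zheng \cite{NZ} found the exponential tail of $M$ for a class of integer-valued steps. They also conjectured that the behaviour of $\PP(M_n\ge cn)$ changes at a single value of $c$. Hou and Zhang \cite{HZ} obtained the exact tail under much weaker assumptions, proved the conjecture, and treated the model with killing. The four theorems below are theirs. The purpose of this paper is to give them short proofs.

\subsection{Main results}

The standing assumption is that, for some $\gamma>0$,
\begin{equation}\label{ass}
m\EE[e^{\gamma X}]=1,\qquad \EE[Xe^{\gamma X}]<\infty,\qquad \sum_{k\ge1}(k\log k)p_k<\infty .
\end{equation}
Put $u(x):=\PP(M>x)$ for $x\in\mathbb{R}$ and, with $0^0=1$,
\[
\psi(s):=\sum_{k\ge0}p_k\big((1-s)^k-1+ks\big),\qquad s\in[0,1].
\]
Let $\{S_n\}_{n\ge0}$ be a random walk with $S_0=0$ and step size $X$. Let $\hP$ be the law with density $m^ne^{\gamma S_n}$ on $\sigma(S_0,\dots,S_n)$ for every $n$. Under $\hP$ the steps are i.i.d.\ and integrable, with mean
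\[
\mu:=\hE[S_1]=m\EE[Xe^{\gamma X}].
\]
Jensen's inequality gives $e^{-\gamma\mu}\le\hE[e^{-\gamma S_1}]=m<1$, so $\mu>0$. Hence
\[
T:=\inf\{n\ge1:S_n>0\},\qquad H:=S_T,\qquad I:=\min_{n\ge0}S_n
\]
are finite $\hP$-almost surely. They are called $\mathcal{T}_1$, $\mathcal{H}_1$ and $I_\infty$ in \cite{HZ}.

A random variable is \emph{lattice} if it lies almost surely in $h\mathbb{Z}$ for some $h>0$, and the largest such $h$ is its \emph{span}. If $X$ is non-lattice, let $\GG:=\mathbb{R}$ and let $\lambda$ be Lebesgue measure. If $X$ has span $h$, let $\GG:=h\mathbb{Z}$ and let $\lambda$ give mass $h$ to each point of $\GG$. Write $\GG_+:=\GG\cap[0,\infty)$. All limits $x\to\infty$ are taken along $\GG$.

The main theorem describes the tail of $M$.

\begin{theorem}\label{thm1}
Assume \eqref{ass}. Then $\kappa:=\lim_{x\to\infty}e^{\gamma x}\PP(M>x)$ exists and belongs to $(0,1]$.
\begin{itemize}
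\item[(i)] If $X$ is non-lattice, then
\[
\kappa=\frac{(1-p_0)\big(1-\hE[e^{-\gamma H}]\big)}{m\gamma\,\hE[H]}-\frac{1}{m\mu}\,\hE\Big[\int_{-I}^\infty e^{\gamma z}\psi(u(z))\,\dd z\Big].
\]
\item[(ii)] If $X$ is lattice with span $h$, then
\[
\kappa=\frac{(1-p_0)h\big(1-\hE[e^{-\gamma H}]\big)}{m(e^{\gamma h}-1)\,\hE[H]}-\frac{h}{m\mu}\,\hE\Big[\sum_{i=-I/h}^\infty e^{\gamma ih}\psi(u(ih))\Big].
\]
\end{itemize}
\end{theorem}

The second theorem locates the transition conjectured in \cite{NZ}.

\begin{theorem}\label{thm2}
Assume \eqref{ass}. Then
\[
\lim_{n\to\infty}\PP(M_n\ge cn\mid M\ge cn)=\begin{cases}1,&0<c<\mu,\\ 0,&c>\mu.\end{cases}
\]
\end{theorem}

The remaining two theorems concern the model with killing.

\begin{theorem}\label{thm3}
Assume \eqref{ass}. For every positive $y\in\GG$,
\[
\lim_{x\to\infty}\frac{\PP_{\delta_y}(M^{(0,\infty)}>x)}{\PP(M>x)}=e^{\gamma y}\,\hP(I>-y).
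\]
\end{theorem}

\begin{theorem}\label{thm4}
Assume \eqref{ass}. For every positive $y\in\GG$, the conclusion of Theorem \ref{thm2} also holds for $M_n^{(0,\infty)}$ and $M^{(0,\infty)}$ under $\PP_{\delta_y}$.
\end{theorem}

\subsection{Discussion on the literature}

The proof in \cite{NZ} uses a discrete Feynman--Kac formula, a tool introduced for the critical case by Lalley and Shao \cite{LS}. Fu and Hong \cite{FH} used a spine decomposition and optional lines. According to the account in \cite{Hou}, they assume a finite offspring variance and a centered step with all positive exponential moments.

The closest work is \cite{HZ}. There the one-step equation for $u$ is iterated until the walk passes the level $x$, which produces two series. Their limits are found from the asymptotics of the overshoot and from a renewal theorem, proved for this purpose, for the walk restricted by its running maximum. Positivity of $\kappa$ is a separate argument, which combines the Feynman--Kac formula with tightness of the overshoots. We keep the one-step equation and the measure $\hP$ from \cite{HZ}. Ladder heights and the time reversal in Lemma \ref{lem:ladder} below also appear in that paper.

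The law of $M$ solves a high-order Lindley equation. For such equations, Jelenkovi\'c and Olvera-Cravioto \cite{JO} proved exact tail asymptotics by an extension of Goldie's implicit renewal theorem \cite{Goldie}, and Basrak et al.\ \cite{BCOP} gave a spine representation of the constant. These results allow much more general branching. In the present model, however, their proofs of positivity need an offspring moment of order greater than one.

Two ideas that we use are classical. A renewal equation driven by the ladder height is the standard route to Cram\'er's estimate for the maximum of a random walk \cite[Chapter XII]{Feller}. Moving the nonlinear part of an equation into the forcing term is the idea of \cite{Goldie}. It is also familiar from subcritical age-dependent branching processes \cite[Chapter IV]{AN}, which correspond to $X>0$.

\subsection{Proof strategies of the main results}

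We stop the one-step equation at the first ladder epoch $T$, which does not depend on $x$. The result is an ordinary renewal equation on the half-line for a function $w(x)\sim e^{\gamma x}u(x)$. Applied to $w(a+\cdot)$, the key renewal theorem gives the expression \eqref{key} for $\kappa$, and this holds for every $a\in\GG_+$.

For $a=0$, that expression is the formula in Theorem \ref{thm1}. If $a$ is large and $w(a)$ is comparable to the supremum of $w$ to the right of $a$, its positive term dominates its negative term, so $\kappa>0$. No overshoot estimate, Feynman--Kac formula, spine or truncation is needed, and the lattice case requires no separate argument.

Theorems \ref{thm2}--\ref{thm4} are deduced from Theorem \ref{thm1} and the first moment bound of Lemma \ref{lem:first}. Apart from Wald's identity and the law of large numbers, the only result that we quote is the key renewal theorem.

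\section{Properties of the random walk with positive drift}

The first lemma is classical (see \cite[Chapter XII]{Feller}), and we include its proof.

\begin{lemma}\label{lem:ladder}
\begin{itemize}
\item[(i)] We have $\hE[T]<\infty$ and $\hE[H]=\mu\hE[T]$. For every Borel function $f\ge0$,
\[
\hE\Big[\sum_{j=0}^{T-1}f(S_j)\Big]=\hE[T]\,\hE[f(I)].
\]
\item[(ii)] If $X$ is non-lattice, so is $H$. If $X$ has span $h$, so does $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\rho:=\hP(S_k>0\text{ for all }k\ge1)$. Since $S_n\to\infty$, there is a last time $\sigma$ at which the walk equals $I$, and
\[
\{\sigma=j\}=\{S_j\le S_i\text{ for all }i\le j\}\cap\{S_k>S_j\text{ for all }k>j\}.
\]
The second event has probability $\rho$ and is independent of the first $j$ steps. Reversing the order of those steps preserves $S_j$ and turns the first event into $\{T>j\}$. Thus $\hE[f(I);\sigma=j]=\rho\,\hE[f(S_j);T>j]$. Sum over $j\ge0$. The choice $f=1$ shows that $\rho>0$ and $\hE[T]=1/\rho$, and the formula follows. Wald's identity gives $\hE[H]=\mu\hE[T]$.

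(ii) The laws of $S_1$ under $\PP$ and $\hP$ are equivalent, and $H$ is a sum of steps. It therefore suffices to show that $H\in d\mathbb{Z}$ a.s.\ implies $S_1\in d\mathbb{Z}$ a.s. Positive steps lie in $d\mathbb{Z}$, because $H=S_1$ on $\{S_1>0\}$. Given any value of $S_1$, with positive probability the steps numbered $2,\dots,T$ are all positive. On that event $S_1=H-(S_T-S_1)\in d\mathbb{Z}$.
\end{proof}

In view of Lemma \ref{lem:ladder}, the key renewal theorem applies to $H$ in the following form; see \cite[Section XI.1]{Feller} and \cite[Section V.4]{Asm}. The conditions on $z$ are a standard criterion for direct Riemann integrability.

\begin{lemma}[Key renewal theorem]\label{lem:krt}
Let $z:\GG_+\to\mathbb{R}$ have at most countably many discontinuities, and let $|z|$ be dominated by a bounded, non-increasing, $\lambda$-integrable function. If a bounded Borel function $g$ satisfies
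\[
g(x)=\hE[g(x-H);H\le x]+z(x),\qquad x\in\GG_+,
\]
then $\lim_{x\to\infty}g(x)=\frac{1}{\hE[H]}\int_{[0,\infty)}z\,\dd\lambda$.
\end{lemma}

\section{Proof of Theorem \ref{thm1}: Tail probability of $M$}

The genealogy is independent of the jumps, and generation $n$ has mean size $m^n$. This gives the many-to-one formula: for Borel $f\ge0$,
\begin{equation}\label{mto}
\EE\Big[\sum_{|\omega|=n}f(\text{path of }\omega)\Big]=m^n\EE[f(S_0,\dots,S_n)]=\hE\big[e^{-\gamma S_n}f(S_0,\dots,S_n)\big].
\end{equation}
We start with the usual first moment bound along a stopping line.

\begin{lemma}\label{lem:first}
Let $x\in\mathbb{R}$, and let $\mathcal{A}$ be a Borel set of finite paths, all ending in $[x,\infty)$. Then
\[
e^{\gamma x}\,\PP(\text{some particle has its path in }\mathcal{A})\le\hP\big((S_0,\dots,S_k)\in\mathcal{A}\text{ for some }k\big).
\]
In particular, $u(x)\le e^{-\gamma x}$.
\end{lemma}

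\begin{proof}
Let $\tau$ be the first $k$ with $(S_0,\dots,S_k)\in\mathcal{A}$. If some particle has its path in $\mathcal{A}$, then there is such a particle none of whose strict ancestors does. By \eqref{mto}, the mean number of particles of the latter kind is $\hE[e^{-\gamma S_\tau};\tau<\infty]\le e^{-\gamma x}\hP(\tau<\infty)$.
\end{proof}

The moment condition on $\{p_k\}$ enters only through the next lemma.

\begin{lemma}\label{lem:llogl}
The functions $\psi(s)$ and $\psi(s)/s$ are non-negative and non-decreasing on $(0,1]$. The function
\[
\varepsilon(x):=\frac{e^{\gamma x}\psi(e^{-\gamma x})}{1-p_0},\qquad x\ge0,
\]
is bounded, non-increasing and $\lambda$-integrable. In particular, $\varepsilon(x)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Each function $(1-s)^k-1+ks$ is convex, vanishes at $0$, and lies between $0$ and $\min\{ks,k^2s^2\}$. This gives the monotonicity statements, and also
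\[
\gamma\int_0^\infty e^{\gamma x}\psi(e^{-\gamma x})\,\dd x=\int_0^1\frac{\psi(s)}{s^2}\,\dd s\le\sum_{k\ge1}p_k(k+k\log k)<\infty .
\]
Summability over $h\mathbb{Z}\cap[0,\infty)$ follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\phi(s):=ms-\psi(s)=\sum_{k\ge1}p_k(1-(1-s)^k)$. This function is non-decreasing, with $\phi(s)\ge(1-p_0)s$ and $\phi(1)=1-p_0$. For $x\in\mathbb{R}$, split $e^{\gamma x}u(x)=w(x)+r(x)$, where
\[
w(x):=\frac{e^{\gamma x}\phi(u(x))}{m},\qquad r(x):=\frac{e^{\gamma x}\psi(u(x))}{m}.
\]
Since $p_0<1$ and $\PP(X>0)>0$, the function $u$ is strictly positive. By Lemma \ref{lem:first}, we thus have $0<w\le1$ on $\mathbb{R}$. Moreover, $r/w\le\psi(u)/((1-p_0)u)$, so Lemmas \ref{lem:first} and \ref{lem:llogl} give
\begin{equation}\label{rbound}
0\le r(x)\le\varepsilon(x)w(x)\le\varepsilon(x),\qquad x\ge0.
\end{equation}

\medskip\noindent\textbf{Step 1: a renewal equation.}
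Let $x\ge0$. Conditioning on the first jump and the first offspring number gives $u(x)=\EE[\phi(u(x-X))]$. After multiplication by $e^{\gamma x}$, this reads
\[
\hE[w(x-S_1)]-w(x)=r(x),\qquad x\ge0.
\]
On $\{T>j\}$ we have $x-S_j\ge0$, so the Markov property yields
\[
\hE[w(x-S_{j+1})-w(x-S_j);T>j]=\hE[r(x-S_j);T>j].
\]
Sum over $j<n$. The left side telescopes to $\hE[w(x-S_{T\wedge n})]-w(x)$. Letting $n\to\infty$, with bounded convergence on the left and Lemma \ref{lem:ladder}(i) on the right, we obtain
\begin{equation}\label{ren}
w(x)=\hE[w(x-H)]-\hE[T]\,\hE[r(x-I)],\qquad x\ge0.
\end{equation}

\medskip\noindent\textbf{Step 2: the limit.}
Fix $a\in\GG_+$. By \eqref{ren}, the function $g(x):=w(a+x)$ solves the equation of Lemma \ref{lem:krt} with
\[
z(x):=\hE[w(a+x-H);H>x]-\hE[T]\,\hE[r(a+x-I)].
\]
Each of these two terms is $e^{\gamma x}$ times a non-increasing function of $x$, so $z$ has at most countably many discontinuities. By \eqref{rbound} and $I\le0$, we have $|z(x)|\le\hP(H>x)+\hE[T]\,\varepsilon(x)$, and this bound is bounded, non-increasing and $\lambda$-integrable. Lemma \ref{lem:krt} shows that $w(x)$ tends to a limit $\kappa$. By Fubini's theorem and $\hE[H]=\mu\hE[T]$,
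\begin{equation}\label{key}
\kappa=\frac{1}{\hE[H]}\,\hE\Big[\int_{[-H,0)}w(a+t)\,\lambda(\dd t)\Big]-\frac1\mu\,\hE\Big[\int_{[a-I,\infty)}r\,\dd\lambda\Big]\qquad\text{for every }a\in\GG_+ .
\end{equation}
Since $r(x)\to0$, we also have $e^{\gamma x}u(x)\to\kappa$, and $\kappa\le1$.

Define
\[
C:=\frac{1}{\hE[H]}\,\hE\Big[\int_{[-H,0)}e^{\gamma t}\,\lambda(\dd t)\Big]=\frac{1-\hE[e^{-\gamma H}]}{\hE[H]}\times\begin{cases}1/\gamma,&\GG=\mathbb{R},\\ h/(e^{\gamma h}-1),&\GG=h\mathbb{Z}.\end{cases}
\]
For $t<0$ we have $u(t)=1$, and so $w(t)=(1-p_0)e^{\gamma t}/m$. With $a=0$, the first term of \eqref{key} is therefore $(1-p_0)C/m$, and \eqref{key} becomes the formula in (i) or (ii).

\medskip\noindent\textbf{Step 3: positivity.}
Since $C>0$, we can choose $b\ge0$ such that $\int_{[b,\infty)}\varepsilon\,\dd\lambda\le\mu C/4$. Let $K\in(0,1]$ be the supremum of $w$ on $\GG\cap[b,\infty)$, and take $a$ in this set with $w(a)\ge K/2$. As $\phi\circ u$ is non-increasing, $w(a+t)\ge e^{\gamma t}K/2$ for $t<0$. By \eqref{rbound}, $r\le K\varepsilon$ on $\GG\cap[b,\infty)$, and $a-I\ge b$. With this $a$, formula \eqref{key} gives
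\[
\kappa\ge\frac{KC}{2}-\frac{KC}{4}>0. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm3}: Tail probability of $M^{(0,\infty)}$}

Translate the killed process by $-y$. It then starts at $0$, and a particle survives if its path stays in $(-y,\infty)$. Put
\[
\zeta:=\inf\{k\ge0:S_k\le-y\},\qquad \overline{S}_n:=\max_{k\le n}S_k .
\]

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $B_x$ be the event that some surviving particle lies in $(x,\infty)$. Then $\PP_{\delta_y}(M^{(0,\infty)}>x)=\PP(B_{x-y})$ and $\{\zeta=\infty\}=\{I>-y\}$. By Theorem \ref{thm1}, it is enough to prove that
\begin{equation}\label{killed}
\lim_{x\to\infty}e^{\gamma x}\PP(B_x)=\kappa\,\hP(\zeta=\infty).
\end{equation}

We first ignore the killing after generation $n$. Let $L_n$ be the finite set of surviving particles in generation $n$. Let $B_{x,n}$ be the event that some member of $L_n$, or one of its descendants (surviving or not), lies in $(x,\infty)$. By the branching property,
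\[
e^{\gamma x}\PP(B_{x,n})=\EE\Big[e^{\gamma x}\Big(1-\prod_{\omega\in L_n}\big(1-u(x-V(\omega))\big)\Big)\Big].
\]
Put $W:=\sum_{\omega\in L_n}e^{\gamma V(\omega)}$. The integrand is at most $W$ by Lemma \ref{lem:first}, and it tends to $\kappa W$ by Theorem \ref{thm1}. Also, $\EE[W]=\hP(\zeta>n)$ by \eqref{mto}. Dominated convergence gives
\[
\lim_{x\to\infty}e^{\gamma x}\PP(B_{x,n})=\kappa\,\hP(\zeta>n).
\]

On $B_x\setminus B_{x,n}$, some particle of generation less than $n$ lies in $(x,\infty)$. On $B_{x,n}\setminus B_x$, some particle in $(x,\infty)$ has a path that enters $(-\infty,-y]$, and first does so after time $n$. Lemma \ref{lem:first}, applied to these two sets of paths, shows that
\[
e^{\gamma x}\,\big|\PP(B_x)-\PP(B_{x,n})\big|\le\hP(\overline{S}_n>x)+\hP(n<\zeta<\infty).
\]
Letting $x\to\infty$ and then $n\to\infty$ proves \eqref{killed}.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm4}: Tail probabilities of $M_n$, $M_n^{(0,\infty)}$}

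\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm4}]
For Theorem \ref{thm2}, let $(M_n',M'):=(M_n,M)$ and $x_n:=cn$. For Theorem \ref{thm4}, let $M_n'$ and $M'$ be the maxima of the translated killed process of Section 4, and let $x_n:=cn-y$. In both cases
\begin{equation}\label{lower}
\liminf_{n\to\infty}e^{\gamma x_n}\PP(M'\ge x_n)>0 .
\end{equation}
This follows from Theorem \ref{thm1} or \eqref{killed}, after rounding $x_n$ up to a point of $\GG$. Here $\hP(\zeta=\infty)\ge\rho>0$, by the proof of Lemma \ref{lem:ladder}.

On $\{M_n'\ge x_n\}$, some particle has a path of at most $n$ steps that ends in $[x_n,\infty)$. On $\{M_n'<x_n\le M'\}$, some particle has a path that stays below $x_n$ up to time $n$ and later ends in $[x_n,\infty)$. (With killing, this uses that the ancestors of a surviving particle survive.) Lemma \ref{lem:first} gives
\[
e^{\gamma x_n}\PP(M_n'\ge x_n)\le\hP(\overline{S}_n\ge x_n),\qquad e^{\gamma x_n}\PP(M_n'<x_n\le M')\le\hP(\overline{S}_n<x_n).
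\]
By the strong law of large numbers and $\mu>0$, we have $\overline{S}_n/n\to\mu$, $\hP$-almost surely. So the first bound tends to $0$ if $c>\mu$, and the second tends to $0$ if $c<\mu$. Together with \eqref{lower}, this proves both theorems.
\end{proof}

\end{document}
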